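\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\cS{\mathscr S}
\def\cF{\mathcal F}\def\cE{\mathcal E}\def\cP{\mathcal P}
\def\cI{\mathcal I}\def\cO{\mathcal O}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\df}{def}

\begin{document}
\title{Parabolic representations and the Berest--Samuelson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
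Berest and Samuelson conjectured that a double affine Hecke algebra acts on the nonsymmetric Kauffman bracket skein module of every knot complement. We show that the conjecture is false. It fails for every torus knot of bridge number at least three, at every $q$ which is not a root of 1. It also fails for infinitely many hyperbolic knots at every transcendental $q$.

We then explain the failure: the obstruction counts irreducible $SL_2(\C)$-representations in which the meridian and the longitude both have trace 2. As a consequence we prove the conjecture for all two-bridge knots. The proofs rest on sliding a curve past non-returnable strands, and on writing a skein module as a tensor product along a surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Skein modules of knot complements}
The Kauffman bracket skein module $\cS(M)$ of an oriented 3-manifold, due to Przytycki and Turaev, is spanned by the framed links in $M$ modulo the relations
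$$L_\times=qL_0+q^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(q^2+q^{-2})L.$$
Let $E$ be the exterior of a knot $K\subset S^3$ and let $N=\cS(E)$. Frohman and Gelca \cite{FG} identified the skein algebra of $\partial E$ with the algebra $A^s$ of invariants of the quantum torus
$$A=\C\langle X^{\pm1},Y^{\pm1}\rangle/(XY=q^2YX)$$
under the involution $s$ inverting $X$ and $Y$. The meridian is $X+X^{-1}$ and the longitude is $Y+Y^{-1}$. The \emph{nonsymmetric skein module} $\hat N=A\otimes_{A^s}N$ is a module over $A\rtimes\Z_2$.

The algebra $A\rtimes\Z_2$ deforms to the double affine Hecke algebra $\mathcal H_{q,t_1,t_2,1,1}$ of type $C^\vee C_1$. The latter acts on $\hat N^{\rm loc}=\C(X)\otimes_{\C[X^{\pm1}]}\hat N$ through $X^{\pm1}$, $s$ and the Dunkl operator
\begin{equation}\label{eq.T0}
T_0=t_1\,sY-\frac{\bar t_1q^2X^2+\bar t_2qX}{1-q^2X^2}\,(1-sY),\qquad \bar t_i=t_i-t_i^{-1}.
\end{equation}

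\begin{conj}[Berest--Samuelson \cite{BS1}]
For every knot,
\begin{enumerate}
\item the map $\hat N\to\hat N^{\rm loc}$ is injective, and
\item its image is preserved by $\mathcal H_{q,t_1,t_2,1,1}$.
\end{enumerate}
\end{conj}

The conjecture was proved in \cite{BS1} for the unknot, the $(2,2n+1)$ torus knots and the figure-eight knot. A separate version at $q=\pm1$ was verified for larger families in \cite{BS1,BS2}. The three-variable Jones polynomials which the conjecture predicts were later defined for all knots \cite{BGS}.

\subsection{Counterexamples}
Our first two results disprove the conjecture. In both, part (2) fails for every pair $(t_1,t_2)$ other than the undeformed ones $(\pm1,\pm1)$.

\begin{thm}[See Theorem \ref{thm.torus}]\label{t1}
Suppose $q\in\C^\times$ is not a root of 1. The conjecture is false for the $(a,b)$ torus knot whenever $|a|,|b|\ge3$.
\end{thm}

\begin{thm}[See Corollary \ref{cor.pretzel}]\label{t2}
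Suppose $q$ is transcendental. The conjecture is false for the hyperbolic pretzel knots $P(n,-n,2j)$ with $n\ge3$ odd and $j\neq0$. In particular it is false for $8_{20}=P(3,-3,2)$.
\end{thm}

\subsection{Parabolic characters}
Part (2) is equivalent to the vanishing of a number $\df_q(K)$, which we call the \emph{defect}; see Definition \ref{def.defect}. A character of $\pi_1(E)$ is \emph{parabolic} if the meridian has trace 2. The longitude then has trace $\pm2$. If there are finitely many parabolic characters, let $d_2(K)$ be the number of irreducible ones with longitudinal trace $+2$, counted with multiplicity.

\begin{thm}[See Theorem \ref{thm.main}]\label{t3}
Suppose $q$ is transcendental and $K$ has finitely many parabolic characters. Then $\df_q(K)\ge d_2(K)$. Equality holds if the skein module is finitely generated over the algebra generated by $q^{\pm1}$ and the meridian.
\end{thm}

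The finiteness hypothesis holds for all small knots. The knots tested in \cite{BS1} are two-bridge knots, and for those Riley \cite{Ri} showed that the longitudinal trace is always $-2$. This accounts for the earlier evidence and lets us extend it.

\begin{thm}[See Corollary \ref{cor.bridge}]\label{t4}
Both parts of the conjecture hold for every two-bridge knot and every $q\in\C^\times$ with $q^4\neq1$.
\end{thm}

Section \ref{sec.last} gives an explicit enlargement of the skein module on which the Hecke algebra always acts. It also proves the classical conjecture of Brumfiel and Hilden, from which the $q=\pm1$ version is approached in \cite{BS2}. We do not decide part (1) in general.

\subsection{Sliding and gluing}
Our method comes from the work of Costantino and L\^e \cite{CL} on connected sums and gluing. They slide a strand across a sphere, discard every resolution in which the strands through the sphere turn back, and compare what is left. They also compute the skein module of a union as a tensor product over the skein algebra of the cutting surface, allowing strands to end on that surface.

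We apply the first idea to annuli and tori. The cabling annulus gives Theorem \ref{t1}. The boundary torus gives a Dehn filling formula, which controls $\hat N$ at $X=-1$. We apply the second idea to a bridge sphere, to show that $N$ is free near the parabolic characters. The new step is that, near these characters, $\pm Y$ has a square root. It carries the point $X=-1$ to a pole of $T_0$, and its sign is the obstruction.

\section{Nonsymmetric skein modules}

Put $R=\C[q^{\pm1}]$ and $h=q+1$. Skein modules and the algebra $A$ are taken over $R$ unless a field is named. The letter $\Bbbk$ stands for a field over $R$ in which $q^4\ne1$; we use $\C$, $\C(q)$ and $\C((h))$. The polynomials $S_n$, $n\in\Z$, are defined by $S_{n-1}(x+x^{-1})=(x^n-x^{-n})/(x-x^{-1})$.

\subsection{Known results}
We use the following facts.
\begin{itemize}
\item[(S1)] The skein module of a thickened surface is free on the isotopy classes of multicurves without trivial components \cite{Prz}.
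\item[(S2)] Attaching a 3-handle does not change the skein module. Attaching 2-handles induces a surjection, whose kernel is spanned by the differences between links and their handle slides \cite{HP,Prz}.
\item[(S3)] The quotient $\cS(M)/h\cS(M)$ is the coordinate ring of the $SL_2(\C)$-character scheme of $M$. A knot corresponds to minus its trace \cite{Bu,PS}.
\item[(S4)] Let $e_{a,b}=q^{-ab}X^aY^b$. For coprime $a,b$, the $(a,b)$ curve on the torus is $e_{a,b}+e_{-a,-b}$, and these curves generate $A^s$ \cite{FG}. Over $\Bbbk$, any two curves meeting once generate $A^s$ \cite{BP}.
\end{itemize}
We write
$$m=X+X^{-1},\quad l=Y+Y^{-1},\quad \delta=X-X^{-1},\quad \sigma=sY,\quad H=A\rtimes\Z_2.$$
Note that $\sigma^2=1$ and $\sigma X\sigma=q^{-2}X^{-1}$. For $a\in A$ and $\bar a=sas$ we have
\begin{equation}\label{eq.delta}
\delta a=X(a+\bar a)-(X^{-1}a+X\bar a),
\end{equation}
and both expressions in parentheses lie in $A^s$.

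\subsection{The defect}
For an $A^s$-module $W$ over $\Bbbk$ let $\hat W=A\otimes_{A^s}W$. \emph{Torsion} means torsion over $\Bbbk[m]$ for $W$, and over $\Bbbk[X^{\pm1}]$ for $\hat W$. Let $\overline W$ be the quotient of $W$ by its torsion.

\begin{lemma}\label{lem.morita}
\begin{enumerate}
\item[(a)] The functor $W\mapsto\hat W$ is an equivalence onto the category of $H$-modules, with inverse $V\mapsto V^s$. It sends $\overline W$ to the quotient of $\hat W$ by its torsion.
\item[(b)] The kernel and cokernel of $\Bbbk[X^{\pm1}]\otimes_{\Bbbk[m]}W\to\hat W$ are killed by $\delta^2$.
\item[(c)] We have $\hat W/(qX-1)\hat W\cong W/(m-q-q^{-1})W$. Under this isomorphism $\sigma$ is induced by $(q^2c-l)/(q^2-1)$, where $c=e_{1,1}+e_{-1,-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This Morita equivalence is used in \cite{BS1}. Modulo the two-sided ideal generated by $1+s$ we have $X^2=1$. Since $X^2Y=q^4YX^2$, the ideal is all of $H$, which gives the equivalence. The torsion of $\hat W$ is an $H$-submodule whose invariants are the torsion of $W$.

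(b) The cokernel is killed by $\delta$, by \eqref{eq.delta}. If $v_1+Xv_2=0$ with $v_i\in W$, applying $s$ and subtracting gives $\delta v_2=0$. Hence $\delta^2=m^2-4$ kills $v_1$ and $v_2$.

(c) The isomorphism follows from (b), since $\delta\ne0$ at $X=q^{-1}$. For $v\in W$ we have $\sigma v=Y^{-1}v$, and \eqref{eq.delta} gives $\delta Y^{-1}v=Xlv-qcv$. Now put $X=q^{-1}$.
\end{proof}

\begin{definition}\label{def.defect}
Let $D(W)$ be the $(-1)$-eigenspace of the involution $\sigma$ on $\hat W/(qX-1)\hat W$. The \emph{defect} of $K$ is $\df_q(K)=\dim D(\overline{N_\Bbbk})$, where $N_\Bbbk=\cS(E)\otimes_R\Bbbk$.
\end{definition}

These constructions are defined over $\mathbb Q(q)$ and commute with field extensions. So the defect is the same over $\C(q)$, over $\C((h))$, and at every transcendental $q\in\C$.

\begin{lemma}\label{lem.defect}
If $\df_q(K)=0$, part (2) of the conjecture holds for all $t_1,t_2$. Otherwise it holds only when $\bar t_1=\bar t_2=0$.
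\end{lemma}

\begin{proof}
Let $V$ be the image of $\hat N$ in $\hat N^{\rm loc}$. By \eqref{eq.T0}, $T_0$ preserves $V$ if and only if $(\bar t_1\pm\bar t_2)(1-\sigma)$ vanishes on $V/(qX\mp1)V$ for both choices of sign. The automorphism $L\mapsto(-1)^{\mathrm{lk}(L,K)}L$ of $N$ induces an automorphism of $V$ which anticommutes with $X$ and commutes with $Y$ and $s$. Hence $1-\sigma$ has rank $\df_q(K)$ on each of the two quotients.
\end{proof}

\subsection{Colored Jones sequences}\label{sec.J}
Let $\cF$ be the space of all functions $\Z\to\Bbbk$. It is an $H$-module by
\begin{equation}\label{eq.F}
(Xf)(n)=-q^{2n}f(n),\quad (Yf)(n)=f(n-1),\quad (sf)(n)=-f(-n).
\end{equation}
Let $O$ be the solid torus with core $K$. The space $\cF^s$ of odd sequences is dual to $\cS(O)_\Bbbk$, which has basis $S_{n-1}(K)$, $n\ge1$. The duality respects $m$ and $l$, hence $A^s$. Thus the Kauffman bracket in $S^3$ gives an $A^s$-linear map
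$$J:N_\Bbbk\to\cF^s,\qquad J(v)(n)=J_n(v)=\langle v\cup S_{n-1}(K)\rangle.$$
Here $K$ has the zero framing. The same holds for any other framing, if $Y$ is replaced in \eqref{eq.F} by the corresponding $e_{r,1}$.

\begin{lemma}\label{lem.odd}
The space $\Hom_{A^s}(W,\cF^s)$ is dual to the $(-1)$-eigenspace of $s$ on $\hat W/(X+1)\hat W$.
\end{lemma}

\begin{proof}
The first space equals $\Hom_H(\hat W,\cF)$. Evaluation at $n=0$ identifies it with the space of functionals $\psi$ on $\hat W$ such that $\psi X=\psi s=-\psi$. The inverse sends $\psi$ to the map $v\mapsto(\psi(Y^{-n}v))_n$.
\end{proof}

\section{Sliding along annuli and tori}

\subsection{Non-returnable strands}
Let $F$ be a surface with $p\ge1$ framed points. The tangles in $F\times[0,1]$ ending at these points on both sides form an algebra, modulo the skein relations. Let $\cI$ be the two-sided ideal spanned by the tangles which meet some level $F\times\{t\}$ in fewer than $p$ points. Modulo $\cI$ the strands have the non-returnable property used in \cite{CL}.

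Suppose the points lie on the core of an annulus in $F$. Let $\xi$ be the braid moving each point along the core to the next one. Let $\gamma_0,\gamma_1$ be the unions of the identity braid with the two boundary circles of the annulus.

\begin{lemma}\label{lem.slide}
After possibly exchanging $\gamma_0$ and $\gamma_1$, we have modulo $\cI$
$$\gamma_0=q^p\xi+q^{-p}\xi^{-1},\qquad \gamma_1=q^{-p}\xi+q^p\xi^{-1}.$$
Consequently, if $q^{2p}\ne1$, then in any module over $\Bbbk$ killed by $\cI$ and by $\gamma_0-\gamma_1$ we have $\xi^2=1$ and $\gamma_0^2=(q^p+q^{-p})^2$.
\end{lemma}

\begin{proof}
Project to the product of the core with $[0,1]$. One circle passes over all $p$ strands, and the other passes under them. If two consecutive crossings are resolved in different ways, the arc between them joins two upper ends or two lower ends, and the resulting diagram lies in $\cI$. The two constant resolutions give the stated terms. Subtracting the formulas gives $(q^p-q^{-p})(\xi-\xi^{-1})=0$, and the rest follows.
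\end{proof}

\subsection{Dehn filling}

\begin{proposition}\label{prop.fill}
Over $\Bbbk$ the map $\cS(O)\otimes_{A^s}\cS(E)\to\cS(S^3)$ is an isomorphism. Hence every $A^s$-linear map $N_\Bbbk\to\cF^s$ is a multiple of $J$.
\end{proposition}

\begin{proof}
Take $F$ to be a torus with two points, framed by a constant vector field. We first show that $1\in\cI$.

Let $\tau$ be the half twist exchanging the points. Modulo $\cI$ it is the scalar $q^{\pm1}$. Let $\alpha$ be the braid pushing the first point along the core of an annulus containing both points, so that $\alpha=\xi\tau^{\pm1}$. Let $\beta$ push the first point along a dual curve. The circle in $\gamma_0$ slides to the circle in $\gamma_1$ through the complementary annulus. By Lemma \ref{lem.slide}, $\alpha^2$ is therefore a nonzero scalar modulo $\cI$.

On the other hand, the commutator of $\alpha$ and $\beta$ is conjugate to the braid taking the first point around the second, which is $\tau^{\pm2}$. So $\alpha^2\beta=q^{\pm4}\beta\alpha^2$ modulo $\cI$. Since $q^4\neq1$, we get $1\in\cI$. Thus
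$$1=\sum_i x_i\circ y_i,$$
where each $x_i$ and each $y_i$ has two endpoints on one side and none on the other, and the composition is along the empty sides.

The module $\cS(O)$ is generated by $\emptyset$ over $A^s$. By (S2) it suffices to show that $\emptyset\otimes(L-L')=0$ whenever $L'$ is a slide of $L$ over the meridian disk. Drag $L$ along the band of the slide. Then $L-L'=r\circ w$, where $r$ is the difference of two arcs in a collar of $\partial E$, and $w$ is a tangle with two endpoints outside the collar. Inserting the identity above,
$$L-L'=\sum_i(r\circ x_i)\cdot(y_i\circ w).$$
Here $y_i\circ w\in N_\Bbbk$. The element $r\circ x_i\in A^s$ is a combination of handle slide relations, so it annihilates $\emptyset\in\cS(O)$. This proves the first claim. The second follows by duality, since $\cS(S^3)_\Bbbk=\Bbbk$.
\end{proof}

\begin{remark}
For $p=2$, the sliding identity on a torus is due to Przytycki \cite{Prz}, and it is used by Belletti and Detcherry \cite{BD} to find torsion. Proposition \ref{prop.fill} is close to the description of the generic skein category of the torus in \cite{GJV}.
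\end{remark}

\section{Non-existence of the action for torus knots}

In this section $\Bbbk=\C$, and $q$ is not a root of 1.

\begin{theorem}\label{thm.torus}
If $K$ is the $(a,b)$ torus knot with $|a|,|b|\ge3$, then $\df_q(K)>0$.
\end{theorem}

Put $K$ on a Heegaard torus of $S^3$, and let $F$ be the annulus in which this torus meets $E$. A component $\gamma$ of $\partial F$ equals $Z+Z^{-1}$, where $Z=e_{r,1}=q^{-r}X^rY$ and $r=\pm ab$. We frame $K$ by $\gamma$. So in this section $Z$ acts on $\cF$ by $(Zf)(n)=f(n-1)$.

\subsection{Links disjoint from the annulus}
Let $N_p\subset N_\C$ be spanned by the links meeting $F$ in at most $p$ points. The two components of $\partial F$ are isotopic in $\partial E$. By Lemma \ref{lem.slide}, $\gamma^2-(q^p+q^{-p})^2$ kills $N_p/N_{p-1}$ for $p\geq1$. Hence
\begin{equation}\label{eq.N0}
\text{for each $v\in N_\C$ there is a polynomial $P\neq0$ with $P(\gamma)v\in N_0$.}
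\end{equation}

The space $N_0$ is spanned by the skeins $v_{ij}=S_{i-1}(c_1)\cup S_{j-1}(c_2)$, where $c_1,c_2$ are the cores of the two Heegaard solid tori. Define
$$\varepsilon_k(n)=(-1)^{(a+b)n}q^{-abn^2+2kn},\qquad k\in\Z.$$
These sequences are linearly independent. Their span $\cE$ is an $H$-submodule of $\cF$, and $Z\varepsilon_k$ is a nonzero multiple of $\varepsilon_{k+ab}$.

\begin{lemma}\label{lem.rec}
After possibly changing the sign of $b$, we have
$$(Z^{-1}-Z)J(v_{ij})=\frac{(-1)^{i+j}}{q^2-q^{-2}}\sum_{\alpha,\beta=\pm1}\alpha\beta\,q^{2\alpha\beta ij}\,\varepsilon_{\alpha aj-\beta bi}.$$
\end{lemma}

\begin{proof}
The value of the left side at $n$ is $\langle v_{ij}\cup(S_n-S_{n-2})(K)\rangle$. In the skein algebra of the Heegaard torus, $(S_n-S_{n-2})(K)=e_{na,nb}+e_{-na,-nb}$. By \cite{FG}, this element sends $S_{i-1}(c_1)$ to
$$(-1)^{nb}q^{-abn^2}\big(q^{-2nbi}S_{i+na-1}(c_1)+q^{2nbi}S_{i-na-1}(c_1)\big).$$
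Substituting the Hopf link values $\langle v_{kj}\rangle=(-1)^{k+j}(q^{2kj}-q^{-2kj})/(q^2-q^{-2})$ gives the formula.
\end{proof}

For $i=j=1$ this is the recursion underlying Morton's formula \cite{Mo}; see also \cite{Tr}.

\subsection{Proof of Theorem \ref{thm.torus}}
Let $Q$ be the image of the $H$-linear map $\hat N\to\cF/\cE$ induced by $J$. The vectors of $Q$ on which $Z$ acts locally finitely form an $H$-submodule. It contains the image of $N_0$ by Lemma \ref{lem.rec}, and then the image of $N_\C$ by \eqref{eq.N0}. So $Q$ is the direct sum of the generalized eigenspaces of $Z$.

The operator $X$ multiplies the eigenvalues of $Z$ by $q^{-2}$. Let $0\ne w\in Q$, and let $P$ be a Laurent polynomial with at least two terms. Considering the extreme eigenvalues of $w$ in one coset of $q^{2\Z}$, we see that $P(X)w$ has nonzero components in at least two generalized eigenspaces. It follows that $Q$ is torsion-free, and that $(qX-1)Q$ contains no eigenvector of $Z$.

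Let $g$ be the class of $(1-Z)J(\emptyset)$ in $Q$. Lemma \ref{lem.rec} gives $Zg=-g$, and then $sg=-Z^{-1}g=g$.

We claim that $g\neq0$. Otherwise $f=(1-Z)J(\emptyset)$ lies in $\cE$, and
$$(Z^{-1}-Z)J(\emptyset)=(1+Z^{-1})f.$$
In each residue class of $k$ modulo $ab$, the right side involves either no $\varepsilon_k$ or at least two. The left side involves exactly the four indices $\pm a\pm b$. These are distinct modulo $ab$, because $|a|,|b|\ge3$ and $a\pm b$ is coprime to $ab$. This contradiction proves the claim.

Finally, $Y=q^rX^{-r}Z$ gives $\sigma g=-(qX)^rg$. So $g$ is a nonzero $(-1)$-eigenvector of $\sigma$ on $Q/(qX-1)Q$. Since $Q$ is a torsion-free quotient of $\hat N$, the defect is positive. \qed

\section{Splitting along a bridge sphere}

From now on $N=\cS(E)$ is taken over $R$. Put $u=m+2$, and let $\fa$ be the ideal $(h,u)$ of $R[m]$. We consider the completions
$$\Lambda=\C[[h,u]],\qquad N^\wedge=\varprojlim N/\fa^jN.$$
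By (S3), $\cP=N/\fa N$ is the coordinate ring of the scheme of parabolic characters.

Let $\mu,\lambda\in\pi_1(E)$ be the meridian and the longitude. Since $\mu$ normally generates $\pi_1(E)$, the only reducible parabolic character is the trivial one. At any other parabolic character, $\mu$ is a nontrivial unipotent. When $\cP$ is finite dimensional, we let $d_{\pm2}$ be the sum of the dimensions of its local rings at the irreducible characters with $\tr\lambda=\pm2$.

\subsection{The trivial character}
Let $\cO$ be the coordinate ring of $\Hom(\pi_1(E),SL_2)$. Let $I\subset\cO$ be the ideal of the subscheme of representations factoring through $H_1(E)=\Z$.

\begin{lemma}\label{lem.triv}
The ideal $I$ vanishes in a neighbourhood of the trivial representation. The local ring of $\cP$ at the trivial character is $\C$.
\end{lemma}

\begin{proof}
For a local Artinian $\C$-algebra $C$, the kernel of $SL_2(C)\to SL_2(\C)$ is nilpotent. A nilpotent group with cyclic abelianization is cyclic. So $I$ vanishes in the completion at the trivial representation, which proves the first claim.

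Thus some function which is nonzero at the trivial representation annihilates $I$. By the Reynolds operator we may take it to be invariant. So $\cO^{SL_2}\to(\cO/I)^{SL_2}=\C[m]$ is an isomorphism locally at the trivial character.
\end{proof}

\subsection{Freeness}

\begin{theorem}\label{thm.free}
If $K$ has finitely many parabolic characters, then $N^\wedge$ is a free $\Lambda$-module of rank $d=1+d_2+d_{-2}$.
\end{theorem}

\begin{proof}
\emph{Step 1: gluing.} Put $K$ in $b$-bridge position with $b\ge2$. Then $E=U_1\cup_\Sigma U_2$, where $\Sigma$ is a sphere with $2b$ holes. Each $U_i$ is a thickened disk with $b$ holes, and is obtained from $\Sigma\times[0,1]$ by attaching 2-handles and a 3-handle. By (S2),
$$N=\cS(U_1)\otimes_{\cS(\Sigma)}\cS(U_2).$$
The boundary curves of $\Sigma$ are central in $\cS(\Sigma)$, and they all act on $N$ as $m$. Let $B$, $M_1$, $M_2$ be the quotients of $\cS(\Sigma)$, $\cS(U_1)$, $\cS(U_2)$ in which these curves are identified with a single element $m$. Then $N=M_1\otimes_BM_2$. By (S1), $B$, $M_1$ and $M_2$ are free over $R[m]$.

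\emph{Step 2: the classical limit.} Write $B_0$ and $M_{i,0}$ for the reductions modulo $\fa$. These are commutative rings, and $M_{1,0}\otimes_{B_0}M_{2,0}=\cP$. Let $\rho$ be an irreducible parabolic representation. Its restrictions to $\Sigma$ and to the $U_i$ are irreducible, because the fundamental groups of these spaces surject onto $\pi_1(E)$.

The hypersurface $\{\tr=2\}\subset SL_2$ is smooth along the class $C$ of nontrivial unipotents, which has dimension 2. The product map $C^{2b}\to SL_2$ is a submersion at an irreducible tuple, since the cokernel of its differential is dual to the Lie algebra of the centralizer. Moreover $PGL_2$ acts freely on irreducible tuples, with closed orbits. Hence $B_0$ is regular at $\rho$ of dimension $4b-6$, and each $M_{i,0}$ is regular at $\rho$ of dimension $2b-3$.

These two smooth subschemes have complementary dimensions, and $\rho$ is an isolated point of their intersection. So the local equations of one form a regular sequence on the other, and $\Tor_1^{B_0}(M_{1,0},M_{2,0})$ vanishes at $\rho$.

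Choose $f\in B$ whose image in $\cP$ is 0 at the trivial character and 1 at the other points. The module $\Tor_1^{B_0}(M_{1,0},M_{2,0})$ is supported on $\operatorname{Spec}\cP$, so it vanishes after inverting $f$.

\emph{Step 3: deformation.} Let $\Lambda_j=\Lambda/\fa^j$. The operator $[f,\,\cdot\,]$ is nilpotent on $B/\fa^jB$, so the powers of $f$ form an Ore set there. Let $B'$ and $M_i'$ be the localizations of $B/\fa^jB$ and $M_i/\fa^jM_i$ at this set. They are flat over $\Lambda_j$. Put $N_j'=M_1'\otimes_{B'}M_2'$.

Let $F_\bullet$ be a free resolution of $M_1'$ over $B'$. Then $C_\bullet=F_\bullet\otimes_{B'}M_2'$ is a complex of flat $\Lambda_j$-modules with $H_0=N'_j$. By flatness, $F_\bullet\otimes_{\Lambda_j}\C$ resolves $M_{1,0}[f^{-1}]$. Step 2 therefore gives $H_1(C_\bullet\otimes_{\Lambda_j}\C)=0$.

The group $\Tor_1^{\Lambda_j}(N_j',\C)$ is a quotient of this one, so $N_j'$ is free over $\Lambda_j$. Its rank is $\dim\cP[f^{-1}]=d-1$. The natural maps $N/\fa^jN\to N_j'$ are compatible, and they are surjective by Nakayama's lemma. In the limit we get a surjection $N^\wedge\to\Lambda^{d-1}$.

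This surjection splits. By Lemma \ref{lem.triv} and Nakayama's lemma, its kernel is generated by one element $z$, whose image in $\cP$ is nonzero at the trivial character.

\emph{Step 4: the last summand.} The functional $J_n:N\to R$ satisfies $J_n(uv)=\nu_nJ_n(v)$, where $\nu_n=2-q^{2n}-q^{-2n}\in hR$. So it extends continuously to $N^\wedge\to\C[[h]]$. Modulo $h$ it is $(-1)^{n-1}n$ times evaluation at the trivial character. Hence $J_n(z)\ne0$ for all $n\geq1$.

An element of $\Lambda$ annihilating $z$ is thus divisible by each of the pairwise non-associate primes $u-\nu_n$, and must be zero. So $N^\wedge\cong\Lambda^d$.
\end{proof}

\begin{remark}
Treating skein modules near $q=-1$ as tensor products of modules supported on Lagrangians goes back to Gunningham, Jordan and Safronov \cite{GJS}.
\end{remark}

\section{The defect and parabolic characters}

\subsection{Statement of the formula}

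\begin{theorem}[Proof in Subsection \ref{sec.proof}]\label{thm.main}
Suppose $q$ is transcendental and $K$ has finitely many parabolic characters. Then $\df_q(K)\ge d_2$. If $N$ is finitely generated over $R[m]$, then $D(N_\Bbbk)$ and $D(\overline{N_\Bbbk})$ both have dimension $d_2$.
\end{theorem}

We work over $\Bbbk=\C((h))$. Since $[A^s,m]\subset hA^s$, the algebra $A^s$ preserves each $\fa^jN$, and so acts on $N^\wedge$.

The only eigenvalues of $l$ on the finite dimensional space $N/\fa^jN$ are $\pm2$. Indeed, the filtration by powers of $h$ has subquotients which are quotients of $N/(h,u^j)N$, and this is a commutative ring with the same points as $\cP$. The generalized eigenspaces are $A^s$-stable, because $[l,\,\cdot\,]$ is nilpotent on $A^s/h^jA^s$.

Passing to the limit, we get $N^\wedge=N^+\oplus N^-$, where $N^\epsilon$ corresponds to the eigenvalue $2\epsilon$. Recall that $l=-\tr\lambda$ modulo $h$. By Theorem \ref{thm.free}, both summands are free over $\Lambda$, with
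\begin{equation}\label{eq.ranks}
\operatorname{rank}N^+=d_{-2},\qquad \operatorname{rank}N^-=1+d_2.
\end{equation}
Let $W^\epsilon=N^\epsilon[h^{-1}]$, $W=W^+\oplus W^-$ and $V^\epsilon=\widehat{W^\epsilon}$. These modules are torsion-free, by Lemma \ref{lem.morita}(a). Nakayama's lemma gives the following.
\begin{equation}\label{eq.span}
\text{For $\nu\in h\C[[h]]$, the image of $N$ spans $W/(u-\nu)W$ over $\Bbbk$.}
\end{equation}

\subsection{The fibre at $X=-1$}

\begin{lemma}\label{lem.fibre}
The $(-1)$-eigenspace of $s$ on $V^\epsilon/(X+1)V^\epsilon$ has dimension 0 for $\epsilon=+$, and dimension 1 for $\epsilon=-$.
\end{lemma}

\begin{proof}
An $A^s$-linear map $\Phi:W\to\cF^s$ is determined by the functional $\Phi(\cdot)(1)$, since $\Phi(v)(n)=\Phi(S_{n-1}(l)v)(1)$. This functional kills $(u-\nu_1)W$. By \eqref{eq.span}, $\Phi$ is determined by its restriction to $N$.

Proposition \ref{prop.fill} now shows that $\Hom_{A^s}(W,\cF^s)$ is one-dimensional, spanned by the continuous extension of $J$. This map is nonzero on $N^-$, because $J_1$ reduces to evaluation at the trivial character. So $\Hom_{A^s}(W^-,\cF^s)$ has dimension 1, and $\Hom_{A^s}(W^+,\cF^s)=0$. We conclude by Lemma \ref{lem.odd}.
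\end{proof}

\subsection{A square root of the longitude}

\begin{lemma}\label{lem.root}
There is an isomorphism
$$V^\epsilon/(qX-1)V^\epsilon\longrightarrow V^\epsilon/(X+1)V^\epsilon$$
which carries $\sigma$ to $\epsilon s$.
\end{lemma}

\begin{proof}
Let $V_0\subset V^\epsilon$ be the span of the elements $av$, where $v\in N^\epsilon$ and $a$ lies in the quantum torus over $R$. It is stable under $H$ and $\C[[h]]$, and $V_0[h^{-1}]=V^\epsilon$. Put
$$\Lambda'=\Lambda\otimes_{R[m]}R[X^{\pm1}]=\C[[h,X+1]],\qquad \fb=(h,X+1).$$

We first show that $V_0$ is $\fb$-adically complete. By Lemma \ref{lem.morita}(b), $L=N^\epsilon+XN^\epsilon$ is the free module $\Lambda'\otimes_\Lambda N^\epsilon$. By \eqref{eq.delta},
$$\delta L\subset\delta V_0\subset L.$$
Since $\Lambda'=\C[[h]]+\delta\Lambda'$, the space $\delta V_0$ is a $\Lambda'$-submodule of $L$. Multiplication by $\delta$ is injective on $V_0$. So the action of $h$ and $X$ makes $V_0$ a finitely generated $\Lambda'$-module, which is therefore complete.

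The relation $Y(X+1)=(q^{-2}X+1)Y$, and its analogues for $Y^{-1}$ and $s$, show that $\fb^jV_0$ is $H$-stable. Some power of $l-2\epsilon$ maps $N^\epsilon$ into $\fa N^\epsilon$, and $A$ is commutative modulo $h$. Hence $l-2\epsilon=Y^{-1}(Y-\epsilon)^2$ is nilpotent on $V_0/\fb V_0$. It is then nilpotent on each $V_0/(h,(X+1)^j)V_0$. Filtering by powers of $h$, we find that $\epsilon Y$ is unipotent on each $V_0/\fb^jV_0$.

The binomial series now defines an invertible $\C[[h]]$-linear operator
$$\Theta=(\epsilon Y)^{1/2}$$
on $V_0$, and hence on $V^\epsilon$. On each $V_0/\fb^jV_0$ it is the unique unipotent square root of $\epsilon Y$. The unipotent square root of $q^{-2}=(1-h)^{-2}$ is $-q^{-1}$. Taking square roots in $X^{-1}YX=q^{-2}Y$ and $sYs=Y^{-1}$, we obtain
$$\Theta X=-q^{-1}X\Theta,\qquad s\Theta s=\Theta^{-1}.$$
Therefore $\Theta(qX-1)=-(X+1)\Theta$ and $\Theta\sigma\Theta^{-1}=\epsilon\,\Theta s\Theta=\epsilon s$. So $\Theta$ induces the required isomorphism.
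\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.proof}
We have $m-q-q^{-1}=u-h^2/q$. By Lemma \ref{lem.morita}(c), the dimension of $V^\epsilon/(qX-1)V^\epsilon$ is the rank of $N^\epsilon$. Combining \eqref{eq.ranks} with Lemmas \ref{lem.fibre} and \ref{lem.root} gives
$$\dim D(W^+)=0,\qquad \dim D(W^-)=(1+d_2)-1=d_2.$$

Since $W$ is torsion-free, the map $N_\Bbbk\to W$ factors through $\overline{N_\Bbbk}$. By \eqref{eq.span} it is surjective modulo $m-q-q^{-1}$. We obtain surjections
$$D(N_\Bbbk)\to D(\overline{N_\Bbbk})\to D(W),$$
which prove the inequality.

If $N$ is finitely generated over $R[m]$, then $N^\wedge=\Lambda\otimes_{R[m]}N$. In that case $N_\Bbbk\to W$ is bijective modulo $m-q-q^{-1}$, and both surjections are isomorphisms. \qed

\subsection{Corollaries of Theorem \ref{thm.main}}
A knot is \emph{small} if its exterior contains no closed essential surface. A small knot has finitely many parabolic characters. Indeed, on a curve of parabolic characters all peripheral traces are constant, so an ideal point of the curve yields a closed essential surface \cite{CGLS}.

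\begin{corollary}\label{cor.pretzel}
Let $n\ge3$ be odd and $j\ne0$. The pretzel knot $K=P(n,-n,2j)$ is hyperbolic, and $\df_q(K)>0$ for transcendental $q$.
\end{corollary}

\begin{proof}
Let $K'$ be the $(2,n)$ torus knot. The knot $K_0=P(n,-n,0)$ is the connected sum of $K'$ and its mirror image. It is symmetric under reflection in a sphere which meets it twice, and the reflection exchanges the two strands of the untwisted column. Let $C$ be a symmetric circle around these two strands. They are oppositely oriented, so $\mathrm{lk}(C,K_0)=0$. The knot $K$ is obtained from $K_0$ by $\pm1/j$ surgery on $C$, and this surgery preserves the preferred longitude.

Folding along the sphere gives a surjection from the group of $K_0$ to that of $K'$, sending meridian to meridian. Both $C$ and a symmetric longitude of $K_0$ fold to arcs, so they are killed. In particular this longitude is the preferred one. The induced map on $\pi_1(S^3\setminus(K_0\cup C))$ kills the peripheral subgroup of $C$, and so it extends over the surgery. We get a surjection from the group of $K$ to that of $K'$, which preserves the meridian and kills the longitude. This is the known construction for symmetric unions; see \cite{BKN}.

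The knot $K'$ has an irreducible parabolic representation \cite{Ri}. Its pullback to $K$ has $\tr\lambda=2$. By Oertel \cite{Oe}, Montesinos knots with three tangles are small. So Theorem \ref{thm.main} applies, with $d_2>0$.

Finally, a small knot is a torus knot or is hyperbolic. The knot $K$ is nontrivial, and it is ribbon because it is a symmetric union. So it is not a torus knot.
\end{proof}

\begin{corollary}\label{cor.bridge}
Let $K$ be a two-bridge knot and $q\in\C^\times$ with $q^4\neq1$. Then $\hat N$ is torsion-free and $\df_q(K)=0$.
\end{corollary}

\begin{proof}
L\^e \cite{Le} proved that $N$ is a free $R[m]$-module of finite rank. In particular $\cP$ is finite dimensional, and $\hat N$ is torsion-free by Lemma \ref{lem.morita}(a).

We recall Riley's argument \cite{Ri} that $d_2=0$. The knot group has a presentation $\langle x,y\mid wx=yw\rangle$, where $x$ and $y$ are meridians. The longitude is $\tilde ww$ times a power of $x$, where $\tilde w$ is the word $w$ read backwards. An irreducible parabolic representation is conjugate to one with
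$$x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
The relation forces $w_{11}=0$, so $w_{12}w_{21}=-1$. Exchanging the two diagonal entries is an anti-automorphism which fixes $x$ and $y$, so it sends $w$ to $\tilde w$. It follows that $\tilde ww$ is upper triangular with both diagonal entries equal to $-1$. Hence $\tr\lambda=-2$.

Theorem \ref{thm.main} now gives $D(N_{\C(q)})=0$. By Lemma \ref{lem.morita}(c), this says that
\begin{equation}\label{eq.div}
(q^2c-l-q^2+1)\,N\subset(m-q-q^{-1})\,N
\end{equation}
after tensoring with $\C(q)$. Since $N/(m-q-q^{-1})N$ is free over $R$, the inclusion \eqref{eq.div} already holds over $R$. We specialize $q$ and apply Lemma \ref{lem.morita}(c) again.
\end{proof}

\section{Two statements valid for all knots}\label{sec.last}

\subsection{An enlarged module}
Suppose $q\in\C^\times$ is not a root of 1, and let $V$ be the image of $\hat N$ in $\hat N^{\rm loc}$. For $z=\pm q^{-j}$ with $j$ odd, let $\sigma_z=sY^j$. This involution sends $X$ to $z^2X^{-1}$. Define
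$$V'=V+\sum_z(X-z)^{-1}(1-\sigma_z)V\subset\hat N^{\rm loc}.$$

\begin{proposition}
For every knot and all $t_1,t_2$, the space $V'$ is preserved by $H$ and by $\mathcal H_{q,t_1,t_2,1,1}$. It equals $V$ if and only if $\df_q(K)=0$.
\end{proposition}

\begin{proof}
The space $V'$ is stable under $X^{\pm1}$. Conjugation by $Y^{\pm1}$ and $s$ permutes the pairs consisting of the ideal $(X-z)$ and the involution $\sigma_z$. So $V'$ is an $H$-module. Every such pair is conjugate to one with $z=\pm q^{-1}$, which gives the last assertion.

As in Lemma \ref{lem.defect}, it remains to show that $\sigma=1$ on $V'/(X-z)V'$ for $z=\pm q^{-1}$. This space is spanned by the images of $v$ and of $(X-z)^{-1}w$, where $v\in V$ and $w=(1-\sigma)v$. We have $w\in(X-z)V'$ by definition. Also $(\sigma-1)(X-z)^{-1}w=z^{-1}w$, since $\sigma w=-w$. So $\sigma$ fixes both images.
\end{proof}

\subsection{The Brumfiel--Hilden conjecture}
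Regard $\mu$ and $\lambda$ as elements of the algebra $M_2(\cO)^{SL_2}$ of equivariant matrix-valued functions on the representation scheme. Brumfiel and Hilden \cite{BH} conjectured that $\lambda$ is a Laurent polynomial in $\mu$ with coefficients in the character ring. This was verified in \cite{BS2} for torus knots, two-bridge knots and some other families. We have not seen the following general argument in the literature.

\begin{proposition}
For every knot there are $f,g\in\cO^{SL_2}$ with $\lambda=f+g\mu$.
\end{proposition}

\begin{proof}
Membership of $\lambda$ in the submodule $\cO+\cO\mu$ of $M_2(\cO)$ can be checked in the local rings of $\cO$.

At a point where $\mu$ is not central, $\mu$ has a cyclic vector over the local ring. Its centralizer is then spanned by 1 and $\mu$, and it contains $\lambda$.

At a point where $\mu$ is central, the representation is trivial up to the sign character. There $\lambda=1$ in the local ring, by Lemma \ref{lem.triv}.

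So $\lambda=f+g\mu$ with $f,g\in\cO$. The Reynolds operator makes $f$ and $g$ invariant.
\end{proof}

\end{document}
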